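\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{remark}[subsection]{Remark}

\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\bra{\langle}
\def\ket{\rangle}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cF{{\mathcal F}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\gg{{\mathfrak g}}
\def\gq{{\mathfrak q}}
\def\gr{\operatorname{gr}}
\def\wt{\operatorname{wt}}
\def\Com{\operatorname{Com}}
\def\Cov{\operatorname{Cov}}
\def\Sym{\operatorname{Sym}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\SO{\mathrm{SO}}
\def\Or{\mathrm{O}}
\def\Sp{\mathrm{Sp}}

\begin{document}
\pagestyle{plain}

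\title{A Hilbert theorem for affine commutants in the stable range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group with Lie algebra $\gg$, and let $\cS(V)$ be the $\beta\gamma$-system of a $G$-module $V$. We prove that the commutant $\cS(V)^{\gg[t]}$ is strongly finitely generated whenever $V$ contains $2n+1$ copies of a faithful $n$-dimensional module, or $n$ copies if that module is orthogonal or symplectic. The result persists after tensoring $\cS(V)$ with any strongly finitely generated vertex superalgebra carrying a compatible action. For $G=\SO_n$ and $V=(\C^n)^{\oplus m}$ with $m\geq n$, we find a minimal strong generating set. For every $V$ with a free closed orbit, we show that the commutant is finitely generated and forms a Howe pair with the affine subalgebra.
\end{abstract}

\maketitle

\section{Introduction}

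Suppose that a vertex algebra $\cA$ contains a homomorphic image $\Theta$ of an affine vertex algebra of a Lie algebra $\gg$. The fields that commute with $\Theta$ form the {\it commutant} $\Com(\Theta,\cA)=\cA^{\gg[t]}$. It plays the part of a ring of invariants, and the first question about it is Hilbert's: is it {\it strongly finitely generated}, that is, spanned by the normally ordered monomials in finitely many fields and their derivatives? The basic case is the $\beta\gamma$-system $\cS(V)$ of a module $V$ over a connected reductive group $G$. Here the level is determined by $V$, and $\Theta$ need not act semisimply.

Linshaw, Schwarz and Song \cite{LSS} studied this case through the inclusion
\begin{equation}\label{first}
\gr(\cS(V)^{\gg[t]})\hookrightarrow \cO((V\oplus V^*)_\infty)^{G_\infty},
\end{equation}
whose target is a ring of invariant functions on an arc space. They found strong generators when $G$ is classical and $V$ is a sum of $m$ standard modules, mostly for small $m$. They also expected strong finite generation to hold quite generally. Linshaw and Song \cite{LS} later handled all $m$ for $\SL_n$, $\GL_n$ and $\Sp_{2n}$. Both papers leave open the case of $\SO_n$ with $m\geq n/2$, where \eqref{first} is not surjective. Beyond the classical groups, strong finite generation is known for tori and for finite groups \cite{L}, and Riesen \cite{R} has recently extended the finite group case to simple vertex algebras. Creutzig and Linshaw \cite{CL} proved it for large families of affine commutants at generic level, but their method gives no information at a prescribed level.

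Our main result, Theorem \ref{main}, holds for every reductive group. Let $U$ be a faithful $G$-module of dimension $n$. Assume that $m\geq 2n+1$, or that $m\geq n$ and $U$ is orthogonal or symplectic. We call this the {\it stable range}, by analogy with the theory of dual pairs. Then
$$(\cA\otimes \cS(U^{\oplus m}))^{G_\infty}$$
is strongly finitely generated for every strongly finitely generated vertex superalgebra $\cA$ with $\cA[0]=\C$ and a compatible action of $G_\infty$. In particular $\cS(V)^{\gg[t]}$ is strongly finitely generated as soon as $V$ contains $U^{\oplus m}$, whatever its other summands are. One may also take $\cA$ to be a $bc$-system, or an affine vertex algebra at any level. For $G=\SO_n$ and $m\geq n$, Theorem \ref{son} gives minimal strong generators: the currents of $\mathfrak{sp}_{2m}$, and the traceless determinants in weight $n/2$.

We do not need \eqref{first} to be surjective, nor its target to be finitely generated. We embed $G$ in a classical group $\Gamma$ and use the affine algebra $\hat{\gg}'$ of its Howe dual \cite{H}. Inverting one determinant makes the action of $\Gamma$ free, and in the stable range this loses no information about $\hat{\gg}'$-modules. Moreover, the decomposability of elements of high weight can be expressed as an inclusion of $\hat{\gg}'$-modules. These two facts reduce the problem to Hilbert's classical theorem. Several ingredients have precedents. Faithfulness of localization is the theme of work of Arakawa, Ferrari and M\"oller \cite{AFM} and of Arakawa, Dai and Song \cite{ADS} on BRST reductions. The computation in Lemma \ref{torsion} is a Cayley identity, of the kind behind Adamovi\'c's determinantal singular vectors \cite{A}. The filtration by highest weights in Section \ref{secmain} is modelled on Popov's contraction \cite{P}. Combining a bound on derivatives with classical finite generation is also the strategy of \cite{L,R}.

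We have not proved strong finite generation for all $V$, and we know no counterexample. In particular it remains open for $\SO_n$ with $n/2\leq m<n$, and for most irreducible $V$. Outside the stable range we prove a weaker statement, using the principle of \cite{ADS}. If $V$ has a closed orbit with trivial stabilizer, then $\cS(V)^{\gg[t]}$ is finitely generated under all circle products, and it forms a Howe pair with $\Theta$ (Theorem \ref{free}). For simple $G$ this covers all but finitely many $V$, up to trivial summands.

\section{Vertex algebras}

We work over $\C$. Our vertex algebras may be superalgebras, and they are graded by weight, $\cA=\bigoplus_{w\in\frac12\mathbb{Z}_{\geq 0}}\cA[w]$. We do not assume a conformal vector. We write $a(z)=\sum_k a(k)z^{-k-1}$ and $a\circ_k b=a(k)b$, so that $\wt (a\circ_k b)=\wt a+\wt b-k-1$. For even $a$ we have
\begin{align}
[a(p),b(q)]&=\sum_{i\geq 0}\binom{p}{i}(a\circ_i b)(p+q-i),\label{comm}\\
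(a\circ_p b)(q)&=\sum_{i\geq 0}(-1)^i\binom{p}{i}\big(a(p-i)b(q+i)-(-1)^p\, b(p+q-i)a(i)\big).\label{iter}
\end{align}
For subspaces $K_1,K_2\subset\cA$, let $K_1\cdot K_2$ be the span of all $a\circ_k b$ with $a\in K_1$, $b\in K_2$ and $k\in\mathbb{Z}$.

If $\cA[0]=\C$, let $C_1(\cA)$ be the span of the elements $\partial a$ and $a\circ_{-1}b$, where $a$ and $b$ have positive weight. A graded subspace of $\bigoplus_{w>0}\cA[w]$ strongly generates $\cA$ if and only if it spans $\bigoplus_{w>0}\cA[w]$ modulo $C_1(\cA)$ \cite{LiI}.

The $\beta\gamma$-system $\cS(V)$ has even generators $\beta^x$, $\gamma^{x'}$, for $x\in V$ and $x'\in V^*$, with $\beta^x(z)\gamma^{x'}(w)\sim\bra x',x\ket(z-w)^{-1}$. We give all of them weight $\frac12$. If $V$ is a $G$-module, the currents $\theta^\xi=-\sum_i:\gamma^{x_i'}\beta^{\xi x_i}:$, for $\xi\in\gg$, generate an affine subalgebra $\Theta$. Here $\{x_i\}$ and $\{x_i'\}$ are dual bases.

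\subsection{Actions of the arc group}
Let $G$ be a reductive group, not necessarily connected, and let $G_\infty$ be its arc group. A {\it rational} $G_\infty$-module is a union of finite-dimensional modules over the jet groups $G_j$.

\begin{defn}
A $G_\infty$-vertex algebra is a vertex algebra $\cA$ with a rational action of $G_\infty$ such that $G$ acts by graded automorphisms, each $\xi t^r\in\gg[t]$ lowers weight by $r$, and
\begin{equation}\label{action}
\xi t^r(a\circ_k b)=a\circ_k(\xi t^r b)+\sum_{j=0}^r\binom{r}{j}(\xi t^j a)\circ_{k+r-j}b.
\end{equation}
\end{defn}

By \eqref{comm}, the identity \eqref{action} holds when $\gg[t]$ acts by the nonnegative modes of currents, as it does on $\cS(V)$. It also holds in the abelian vertex algebra $\cO(Z_\infty)$ of an affine $G$-variety $Z$, and it is inherited by tensor products. The invariants $\cA^{G_\infty}$ form a vertex subalgebra, equal to $\cA^{\gg[t]}$ if $G$ is connected. If $K_1$ and $K_2$ are $G_\infty$-stable, so is $K_1\cdot K_2$.

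\subsection{Decomposable elements}
Let $\cC$ be a vertex algebra with $\cC[0]=\C$. Suppose that it contains even currents of weight one which generate an image of an affine vertex algebra of a Lie algebra $\gg'$. Let $\cC^{d}$ be the $\hat{\gg}'$-submodule generated by the elements of weight at most $d$.

\begin{lemma}\label{ward}
If $d_1,d_2>0$ and $d=d_1+d_2>1$, then
$$(\cC^{d_1}\cdot\cC^{d_2})\cap\cC[d]\subset C_1(\cC).$$
\end{lemma}

\begin{proof}
Every element $\xi(-j)c$ of weight $d$, with $\xi\in\gg'$ and $j\geq1$, lies in $C_1(\cC)$. When $c=1$ this uses $d>1$. Let $a\in\cC^{d_1}$ and $b\in\cC^{d_2}$ be homogeneous, with $a\circ_k b$ of weight $d$. We show that $a\circ_k b\in C_1(\cC)$ by induction on $\wt a+\wt b$.

If $\wt a>d_1$, the Poincar\'e--Birkhoff--Witt theorem lets us assume that $a=\xi(-j)a'$ with $j\geq 1$ and $a'\in\cC^{d_1}$. By \eqref{iter}, $a\circ_k b$ is a combination of terms $\xi(-j-i)c$ and $a'\circ_l(\xi(i)b)$ with $i\geq0$. The induction hypothesis applies to the latter. If $\wt b>d_2$, we may assume that $b=\xi(-j)b'$ with $b'\in\cC^{d_2}$. By \eqref{comm}, $a\circ_k b$ is then a combination of $\xi(-j)(a\circ_k b')$ and terms $(\xi(i)a)\circ_l b'$ with $i\geq 0$, and we conclude in the same way.

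In the remaining case $\wt a\leq d_1$ and $\wt b\leq d_2$, so $k\leq-1$. The claim is clear if both weights are positive. If one of $a,b$ is the vacuum, the other has weight less than $d$, so $a\circ_k b$ is zero or a derivative.
\end{proof}

\section{Graded and filtered structures}

\subsection{Arc spaces}
All the invariant theory of arc spaces that we need concerns free actions.

\begin{lemma}\label{descent}
Let $Z\to Y$ be a principal $G$-bundle of affine varieties, and let $K$ be a rational $G_\infty$-module.
\begin{enumerate}
\item $\cO(Z_\infty)^{G_\infty}=\cO(Y_\infty)$, and the functor $K\mapsto (K\otimes\cO(Z_\infty))^{G_\infty}$ is exact.
\item An $\cO(Y_\infty)$-submodule $M$ of $(K\otimes\cO(Z_\infty))^{G_\infty}$ is the whole module if and only if $\cO(Z_\infty)M=K\otimes\cO(Z_\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bundle is trivial over an \'etale cover $Y'\to Y$, and $Y'_\infty=Y_\infty\times_Y Y'$ \cite{EM}. Hence $Z_\infty\to Y_\infty$ is a $G_\infty$-torsor. By faithfully flat descent, extension of scalars is an equivalence from $\cO(Y_\infty)$-modules to $G_\infty$-equivariant $\cO(Z_\infty)$-modules, and its inverse is the functor of invariants. Both statements follow.
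\end{proof}

\subsection{Induced vertex algebras}\label{secinduced}
Let $G\subset\Gamma$ be reductive groups. Let $\cA$ be a strongly finitely generated $G_\infty$-vertex algebra with $\cA[0]=\C$, and set
$$\cB=(\cO(\Gamma_\infty)\otimes\cA)^{G_\infty},$$
where $G$ acts on $\Gamma$ by left translation. Right translation makes $\cB$ a $\Gamma_\infty$-vertex algebra. For any $\Gamma_\infty$-vertex algebra $\cS$, evaluation at the identity arc is an isomorphism of graded vertex algebras
\begin{equation}\label{frob}
(\cB\otimes\cS)^{\Gamma_\infty}\cong(\cA\otimes\cS)^{G_\infty}.
\end{equation}

For $p\in\frac12\mathbb{Z}$, let $F_p\cA$ be spanned by the monomials $a_1(-k_1)\cdots a_s(-k_s)1$ with $k_i\geq1$ and $\sum\wt a_i\leq p$. By \cite{LiII}, circle products send $F_p\times F_q$ into $F_{p+q}$, and nonnegative ones send it into $F_{p+q-1}$. Thus $\gr\cA$ is a supercommutative differential algebra. It is generated by the finite-dimensional space
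$$A=\bigoplus_{0<w\leq w_0}\cA[w]/(\cA[w]\cap F_{w-1/2}\cA),$$
where $w_0$ bounds the weights of a strong generating set. By \eqref{action}, the filtration is $G_\infty$-stable, and $t\gg[t]$ kills $A$. Put $F_p\cB=(\cO(\Gamma_\infty)\otimes F_p\cA)^{G_\infty}$.

\begin{lemma}\label{induced}
As a differential algebra, $\gr\cB$ is generated by a finite-dimensional homogeneous $\Gamma$-submodule.
\end{lemma}

\begin{proof}
We apply Lemma \ref{descent} to the bundle $\Gamma\to G\backslash\Gamma$, whose base is affine. By exactness, $\gr\cB=(\cO(\Gamma_\infty)\otimes\gr\cA)^{G_\infty}$. Let $M$ be the differential subalgebra generated by $\cO(\Gamma)^G$ and $(\cO(\Gamma)\otimes A)^G$. The first is a finitely generated algebra, and the second is a finitely generated module over it. So $M$ has a generating space of the required kind, and it contains $\cO((G\backslash\Gamma)_\infty)$. Since $(\cO(\Gamma)\otimes A)^G$ generates $\cO(\Gamma)\otimes A$ over $\cO(\Gamma)$, the differential algebra $\cO(\Gamma_\infty)M$ contains $A$. It is therefore all of $\cO(\Gamma_\infty)\otimes\gr\cA$, and $M=\gr\cB$.
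\end{proof}

\section{The cases $\Gamma=\GL_n$, $\Or_n$ and $\Sp_n$}\label{secclassical}

Let $U=\C^n$ and $\cS=\cS(U^{\oplus m})$. We treat three cases together:
$$\begin{array}{lll}
\Gamma=\GL(U),\quad & \gg'=\mathfrak{sl}_m,\quad & m\geq 2n+1;\\
\Gamma=\Or(U), & \gg'=\mathfrak{sp}_{2m}, & m\geq n;\\
\Gamma=\Sp(U), & \gg'=\mathfrak{so}_{2m}, & m\geq n.
\end{array}$$
We arrange the generators of $\cS$ into $U$-valued fields $\gamma^1,\dots,\gamma^m$ and $U^*$-valued fields $\beta^1,\dots,\beta^m$. They are coordinates on $W=U^{\oplus m}\oplus(U^*)^{\oplus m}$. The quadratic $\Gamma$-invariants in these fields, taken traceless for $\GL(U)$, are currents for $\gg'$, and their modes commute with $\Gamma_\infty$. We use the standard positive roots of $\gg'$, with $\gamma^a$ of weight $\epsilon_a$.

For $1\leq a\leq n$, put $x_a=\gamma^a$ and $y_a=\beta^a$. For $\GL(U)$, put also $\bar x_a=\beta^{m+1-a}$ and $\bar y_a=-\gamma^{m+1-a}$. We call these the $x$-fields and the $y$-fields, and we call the remaining generators $\phi$-fields. The $x$-fields are coordinates on $X=U^{\oplus n}$, or on $X=U^{\oplus n}\oplus(U^*)^{\oplus n}$ for $\GL(U)$. They generate an abelian subalgebra $P=\cO(X_\infty)$ of $\cS$, on which $\Gamma_\infty$ acts geometrically.

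Let $e_{ab}=\bra x_a,x_b\ket$, or $e_{ab}=\bra x_a,\bar x_b\ket$ for $\GL(U)$. These are commuting currents in $\gg'$. For a polynomial $p$ in the $e_{ab}$, let $\hat p$ be the same polynomial in the operators $e_{ab}(-1)$. Let $\delta$ be the determinant of $(e_{ab})$, or its Pfaffian for $\Sp(U)$. The open set $X^\circ=\{\delta\neq0\}$ consists of the bases of $U$, or of pairs of bases of $U$ and $U^*$. The map $(e_{ab})$ makes $X^\circ$ a principal $\Gamma$-bundle over a variety $Y$ of nondegenerate matrices. Put $P^\circ=P[\delta^{-1}]=\cO(X^\circ_\infty)$. Finally, put $E_{ab}=\ :\bra x_a,y_b\ket:$ and $\bar E_{ab}=\ :\bra \bar x_a,\bar y_b\ket:$.

\begin{lemma}\label{torsion}
Let $K$ be a vector space, and let $M$ be a nonzero $\hat{\gg}'$-subquotient of $K\otimes\cS$. Then $\hat\delta$ is not locally nilpotent on $M$.
\end{lemma}

\begin{proof}
The action of $\gg'[t]$ on $M$ is locally finite, and that of $t\gg'[t]$ is locally nilpotent. So $M$ contains a vector $v\neq 0$ which is killed by $t\gg'[t]$ and is a highest-weight vector for $\gg'$, of dominant weight. We show that $\hat\delta^sv\neq0$ for all $s$.

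Group the $x$-fields into blocks. The $r$th block is $(x_r,\bar x_r)$ for $\GL(U)$, $x_r$ for $\Or(U)$, and $(x_{2r-1},x_{2r})$ for $\Sp(U)$. Let $X_r$ be the corresponding summand of $X$. It carries the nondegenerate quadratic form $q_r=e_{rr}$, or $q_r=e_{2r-1,2r}$ for $\Sp(U)$. Let $\Delta_r$ be the Laplacian of $q_r$, normalized by $\Delta_rq_r=\frac12\dim X_r$. Replacing partial derivatives by $y$-fields turns $\Delta_r$ and the Euler operator of $X_r$ into currents $f_r$ and $h_r$ in $\gg'$. Since $h_r$ is the coroot of the positive root to which $q_r$ belongs,
$$\big(h_r(0)+\tfrac12\dim X_r\big)v=\nu v,\qquad \nu\geq\tfrac12\dim X_r.$$

Consider only those $e_{ab}$ that involve the first $r$ blocks. By \eqref{comm},
$$[f_r(1),q_r(-1)]=h_r(0)+\tfrac12\dim X_r.$$
Each other bracket $[f_r(1),e_{ab}(-1)]$ is a multiple of some $E_{cd}(0)$ or $\bar E_{cd}(0)$ with $c<d$, and these operators kill $v$. The brackets of $h_r(0)$, $E_{cd}(0)$ and $\bar E_{cd}(0)$ with the $e_{ab}(-1)$ are linear in the $e_{ab}(-1)$. Hence there are differential operators $D_0,D_1$ in the variables $e_{ab}$, independent of $\dim U$, such that
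$$f_r(1)\,\hat p\,v=\big((D_0+\nu D_1)p\big)^{\wedge}\,v$$
for every polynomial $p$. The same bracket relations hold among $\Delta_r$, the Euler and polarization operators, and the functions $e_{ab}$ on $X_1\oplus\dots\oplus X_r$, when $U$ is replaced by any larger space of the same type. Applying them to the function $1$, we see that $D_0+\nu D_1$ is the action of $\Delta_r$ on polynomials in the algebraically independent functions $e_{ab}$, for infinitely many values $\nu=\frac12\dim X_r$.

Let $\delta_r$ be the determinant or Pfaffian formed from the first $r$ blocks, with $\delta_0=1$. Where $\delta_{r-1}\neq0$, we have $\delta_r=\delta_{r-1}\,q_r(x^\perp)$. Here $x^\perp$ is the projection of the $r$th block onto the orthogonal complement of the earlier ones. This complement is a nondegenerate subspace of $X_r$, of codimension $c_r=2(r-1)$, $r-1$ or $4(r-1)$ in the three cases. Therefore
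$$(D_0+\nu D_1)\delta_r^s=s\big(s-1+\nu-\tfrac12c_r\big)\delta_{r-1}\delta_r^{s-1}$$
for infinitely many $\nu$, and hence for all $\nu$.

For the original $U$ we have $c_r<\dim X_r$, so the coefficient is positive when $s\geq1$. Since $f_r(1)$ commutes with $\hat\delta_{r-1}$, it follows that $f_r(1)^s\hat\delta_r^sv$ is a nonzero multiple of $\hat\delta_{r-1}^sv$. By induction on $r$, $\hat\delta_r^sv\neq0$ for all $r$, and the last $\delta_r$ is $\delta$.
\end{proof}

For a rational $\Gamma_\infty$-module $K$, define the $\hat{\gg}'$-module
$$\cT(K)=(K\otimes\cS)^{\Gamma_\infty}.$$
The next lemma lets us recognize $\cT(K)$ from its elements that involve only $x$-fields.

\begin{lemma}\label{criterion}
Let $M\subset\cT(K)$ be a $\hat{\gg}'$-submodule, and put $M_0=M\cap(K\otimes P)$. Then $M=\cT(K)$ if and only if $P^\circ M_0=K\otimes P^\circ$.
\end{lemma}

\begin{proof}
On $K\otimes P$, the negative modes of $e_{ab}$ act as multiplication by the derivatives of $e_{ab}$. So $M_0[\delta^{-1}]$ is an $\cO(Y_\infty)$-module. By Lemma \ref{descent}, the condition $P^\circ M_0=K\otimes P^\circ$ is equivalent to
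\begin{equation}\label{pure}
M_0[\delta^{-1}]=(K\otimes P^\circ)^{\Gamma_\infty}.
\end{equation}
This holds for $M=\cT(K)$. Conversely, assume \eqref{pure}.

Filter $\cS$ by giving the $x$-, $\phi$- and $y$-fields, and their derivatives, the degrees $0$, $1$ and $2$. Every contraction lowers degree by $2$. Thus $\gr\cS=\cO(W_\infty)$ with the geometric action of $\Gamma_\infty$, and the negative modes of a current act on $\gr\cS$ as multiplication by the derivatives of its symbol.

Let $\gq\subset\gg'$ be spanned by the currents that pair an $x$-field with a $\phi$-field, which have degree $1$, and by the $E_{ab}$, which have degree $2$. For $\GL(U)$ we include the $\bar E_{ab}$, and we make $E_{aa}$ and $\bar E_{aa}$ traceless by adding multiples of $:\bra\gamma^{n+1},\beta^{n+1}\ket:$. The last current consists of $\phi$-fields because $m\geq2n+1$. At a point of $X^\circ$, the $\phi$-coordinates can be solved for in terms of the symbols of degree $1$, and then the $y$-coordinates in terms of those of degree $2$. Hence
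$$\cO(W_\infty)[\delta^{-1}]=P^\circ\otimes\Sym\Big(\bigoplus_{k\geq0}\partial^k\gq\Big),$$
and $\Gamma_\infty$ acts trivially on the second factor.

Let $v\in\cT(K)$ have degree $r$. Its symbol $\sigma$ is $\Gamma_\infty$-invariant. By \eqref{pure}, for large $s$ we can write $\delta^s\sigma=\sum_i\mu_ip_i$, where $p_i\in M_0$ and the $\mu_i$ are monomials of degree $r$ in the derivatives of $\gq$. Replacing each $\mu_i$ by the corresponding product of negative modes gives an element $v'\in M$ such that $\hat\delta^sv-v'$ has degree less than $r$. By induction on $r$, some power of $\hat\delta$ sends $v$ into $M$. So $\hat\delta$ is locally nilpotent on $\cT(K)/M$, and this quotient is zero by Lemma \ref{torsion}.
\end{proof}

For an irreducible $\Gamma$-module $L$, let $\ell(L)$ be the least $k$ with $(L\otimes W^{\otimes k})^\Gamma\neq0$. It is finite because $W$ is faithful and self-dual. We have $\ell(L^*)=\ell(L)$, and $\ell(L)\leq\ell(L_1)+\ell(L_2)$ whenever $L\subset L_1\otimes L_2$. Since a monomial of weight $w$ in $\cS$ has at most $2w$ factors,
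\begin{equation}\label{lowest}
(L\otimes\cS[w])^\Gamma=0\qquad\text{for }w<\tfrac12\ell(L).
\end{equation}
By Cauchy's formula, every constituent of $W^{\otimes k}$ occurs in the space $\cO(X)_k$ of polynomials of degree $k$. So the space of covariants
$$\Cov(L)=(L\otimes\cO(X)_{\ell(L)})^\Gamma$$
is nonzero. It is stable under changes of basis in the columns of $X$, and these act transitively on $X^\circ$. The span of the values of $\Cov(L)$ at $x\in X^\circ$ is therefore independent of $x$, and so it is $\Gamma$-stable. Consequently
\begin{equation}\label{values}
\text{the values of $\Cov(L)$ at any point of $X^\circ$ span $L$.}
\end{equation}
We regard $L$ as a $\Gamma_\infty$-module through $\Gamma_\infty\to\Gamma$. Then $\Cov(L)$ lies in $\cT(L)$, in weight $\frac12\ell(L)$.

\begin{thm}\label{functor}
In the stable range, the following hold.
\begin{enumerate}
\item The functor $\cT$ is exact.
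\item For an irreducible $\Gamma$-module $L$, the $\hat{\gg}'$-module $\cT(L)$ is generated by $\Cov(L)$.
\item If $K_1,K_2$ are $\Gamma_\infty$-submodules of a $\Gamma_\infty$-vertex algebra $\cB$, then $\cT(K_1)\cdot\cT(K_2)=\cT(K_1\cdot K_2)$ in $\cB\otimes\cS$.
\end{enumerate}
\end{thm}

\begin{proof}
We apply Lemma \ref{criterion} in each case.

(1) Left exactness is clear. Let $K\to K'$ be surjective, and let $M$ be the image of $\cT(K)$ in $\cT(K')$. Since $(K\otimes P)^{\Gamma_\infty}$ generates $K\otimes P^\circ$ over $P^\circ$, its image generates $K'\otimes P^\circ$. Hence $M=\cT(K')$.

(2) By \eqref{values}, $\Cov(L)$ generates $L\otimes\cO(X^\circ)$ over $\cO(X^\circ)$, and hence generates $L\otimes P^\circ$ over $P^\circ$.

(3) By \eqref{comm}, $M=\cT(K_1)\cdot\cT(K_2)$ is a $\hat{\gg}'$-submodule of $\cT(K_1\cdot K_2)$. For $p_i\in(K_i\otimes P)^{\Gamma_\infty}$ and $u_i\in P^\circ$, we have in $\cB\otimes P^\circ$
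$$(u_1p_1)\circ_k(u_2p_2)=\sum_{j\geq0}\frac{1}{j!}(\partial^ju_1)\,u_2\,(p_1\circ_{k+j}p_2)\in P^\circ M_0.$$
The elements $u_ip_i$ span $K_i\otimes P^\circ$. So $P^\circ M_0$ contains $(K_1\cdot K_2)\otimes1$, as required.
\end{proof}

For trivial $L$, part (2) says that $\cS^{\Gamma_\infty}$ is generated by the currents of $\gg'$. For $\GL(U)$ and $\Sp(U)$ this was proved in \cite{LS} using standard monomials. It is also shown there that this fails for $\GL(U)$ when $m=n$.

\section{The case of an arbitrary reductive group}\label{secmain}

\begin{thm}\label{main}
Let $G$ be a reductive group, and let $U$ be a faithful $G$-module of dimension $n$. Suppose that $m\geq2n+1$, or that $m\geq n$ and $U$ has an invariant nondegenerate symmetric or skew-symmetric form. Let $\cA$ be a strongly finitely generated $G_\infty$-vertex algebra with $\cA[0]=\C$. Then
$$\cC=(\cA\otimes\cS(U^{\oplus m}))^{G_\infty}$$
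is strongly finitely generated.
\end{thm}

We have $G\subset\Gamma$ for one of the groups of Section \ref{secclassical}. Let $\cB$ be the induced algebra of Section \ref{secinduced}. By \eqref{frob}, $\cC=\cT(\cB)$.

For a weight-graded $\Gamma$-module $K$, let $K^{\leq d}$ be the sum of the $L$-isotypic components of $K[w]$ over all pairs $(L,w)$ with
$$w+\tfrac12\ell(L)\leq d.$$
The Lie algebra of $\Gamma$ embeds in $W\otimes W$. So an operator $\xi t^r$ with $r\geq1$ raises $\ell$ by at most $2$, while it lowers weight by at least $1$. Hence $\cB^{\leq d}$ is a $\Gamma_\infty$-submodule of $\cB$.

\begin{lemma}\label{compare}
For all $d$, we have $\cC[d]\subset\cT(\cB^{\leq d})\subset\cC^d$.
\end{lemma}

\begin{proof}
The first inclusion follows from \eqref{lowest}. For the second, filter $\cB^{\leq d}$ by the submodules of weight at most $w$. This filtration is finite. Its subquotient in weight $w$ is a direct sum of irreducible $\Gamma$-modules $L$ with $w+\frac12\ell(L)\leq d$. By parts (1) and (2) of Theorem \ref{functor}, $\cT(\cB^{\leq d})$ is generated over $\hat{\gg}'$ by elements of weight at most $d$.
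\end{proof}

\begin{lemma}\label{hilbert}
For all sufficiently large $d$,
$$\cB^{\leq d}\subset\sum_{d_1+d_2=d,\ d_1,d_2>0}\cB^{\leq d_1}\cdot\cB^{\leq d_2}.$$
\end{lemma}

\begin{proof}
We first prove the same inclusion in $R=\gr\cB$, where $K_1\cdot K_2$ is spanned by the products $(\partial^ka)b$. Let $Z$ be a generating space as in Lemma \ref{induced}, and choose an integer $c>0$ with $Z\subset R^{\leq c}$. Let $I$ be the ideal generated by the $\partial^kZ$ with $k\geq2c$. We claim that, for $d>c$,
\begin{equation}\label{high}
I\cap R^{\leq d}\subset R^{\leq c}\cdot R^{\leq d-c}.
\end{equation}
The ideal $I$ is the sum of the $\Gamma$-modules $(\partial^kL_1)L_2$, where $k\geq2c$, and $L_1\subset Z[w_1]$ and $L_2\subset R[w_2]$ are irreducible. Suppose that such a module has a constituent $L$, of weight $w=w_1+k+w_2$, with $w+\frac12\ell(L)\leq d$. Then $L_2$ embeds in $L_1^*\otimes L$, so
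$$w_2+\tfrac12\ell(L_2)\leq w-k+\tfrac12\ell(L)+\tfrac12\ell(L_1)\leq d-2c+c.$$
This proves \eqref{high}.

The quotient $Q=R/I$ is a finitely generated supercommutative algebra. Grade $T=Q\otimes\cO(X)[\tau]$ by the weight on $Q$, giving degree $\frac12$ to the linear functions on $X$ and to the invariant variable $\tau$. The algebra $T$ is a finite module over a finitely generated even $\Gamma$-stable subalgebra, so $T^\Gamma$ is finitely generated by Hilbert's theorem. Thus, for large $d$, $T^\Gamma_d$ is spanned by the products $T^\Gamma_{d_1}T^\Gamma_{d_2}$ with $d_1+d_2=d$ and $d_1,d_2>0$.

Evaluation at a point of $X^\circ$ and at $\tau=1$ is an algebra homomorphism $T^\Gamma\to Q$. It sends $T^\Gamma_d$ into $Q^{\leq d}$ by the definition of $\ell$, and onto $Q^{\leq d}$ by \eqref{values}. So for large $d$, every element of $R^{\leq d}$ is congruent modulo $I$ to a sum of ordinary products from $R^{\leq d_1}R^{\leq d_2}$. These products lie in $R^{\leq d}$, so the difference lies in $I\cap R^{\leq d}$. Together with \eqref{high}, this proves the inclusion in $R$.

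Now let $\cN$ be the right-hand side in the statement, and let $u\in\cB^{\leq d}\cap F_p\cB$. By complete reducibility, elements of $R^{\leq d_i}$ lift to $\cB^{\leq d_i}$. Lifting the expression just found for the class of $u$ gives $u\in\cN+F_{p-1/2}\cB$. Both summands are graded $\Gamma$-modules, so we may project onto $\cB^{\leq d}$ to get
$$u\in\cN+(\cB^{\leq d}\cap F_{p-1/2}\cB).$$
The lemma follows by induction on $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $d>1$ be large enough for Lemma \ref{hilbert}. An exact functor preserves finite sums of submodules. Hence Lemma \ref{compare} and Theorem \ref{functor} give
$$\cC[d]\subset\cT(\cB^{\leq d})\subset\sum\cT(\cB^{\leq d_1})\cdot\cT(\cB^{\leq d_2})\subset\sum\cC^{d_1}\cdot\cC^{d_2},$$
where the sums run over $d_1+d_2=d$ with $d_1,d_2>0$. All these spaces are graded, so $\cC[d]\subset C_1(\cC)$ by Lemma \ref{ward}. Finally, $\cC[0]=\C$, and the weight spaces of $\cC$ are finite-dimensional because those of $\cA\otimes\cS$ are. So $\cC$ is strongly generated by finitely many elements.
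\end{proof}

\begin{cor}\label{cormain}
Let $G$ be connected and reductive, and let $U$ be a $G$-module with finite kernel, with $m$ as in Theorem \ref{main}. If $V=U^{\oplus m}\oplus V'$ for any $G$-module $V'$, then $\cS(V)^{\gg[t]}$ is strongly finitely generated.
\end{cor}

\begin{proof}
Let $H$ be the kernel. The invariants of a finite linear group in a $\beta\gamma$-system are strongly finitely generated \cite{L}. Apply Theorem \ref{main} to $G/H$ and $\cA=\cS(V')^H$.
\end{proof}

\begin{remark}
For $G=\SL_2$, the corollary applies to every $V$ containing $\C^2\oplus\C^2$. For faithful $U$, Theorem \ref{main} also covers the tensor product of $\cS(V)$ with any $bc$-system, and with the affine vertex algebra of $\gg$ at any level, including the critical one. The factor $\cS(U^{\oplus m})$ cannot simply be omitted: for $G=\{\pm1\}$, the ring $\cO(\C_\infty)^G$ is not finitely generated as a differential algebra (see the introduction of \cite{LSS}).
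\end{remark}

\section{The case $G=\SO_n$}

Let $n\geq2$, and let $\cF$ be the vertex algebra of $r\geq0$ free fermions $\psi^1,\dots,\psi^r$ of weight $\frac12$ with values in $U=\C^n$. The $\Or_n$-invariants of weight one in $\cF\otimes\cS(U^{\oplus m})$ are currents for $\mathfrak{osp}(r|2m)$, and they commute with $\mathfrak{so}_n[t]$. When $r=0$ they are the currents of $\mathfrak{sp}_{2m}$ at level $-n/2$. For $m\geq n$, let $D=\det(\gamma^1,\dots,\gamma^n)$. Let $\Lambda$ be the $\mathfrak{osp}(r|2m)$-module generated by $D$ under the zero modes.

\begin{thm}\label{son}
Let $m\geq n$ and $r\geq 0$. The currents of $\mathfrak{osp}(r|2m)$ strongly generate $(\cF\otimes\cS(U^{\oplus m}))^{(\Or_n)_\infty}$. Together with a basis of $\Lambda$, they form a minimal strong generating set for $(\cF\otimes\cS(U^{\oplus m}))^{\mathfrak{so}_n[t]}$.

In particular, $\cS(U^{\oplus m})^{\mathfrak{so}_n[t]}$ is minimally strongly generated by the $m(2m+1)$ currents of $\mathfrak{sp}_{2m}$ and by $\binom{2m}{n}-\binom{2m}{n-2}$ fields of weight $n/2$. The latter span the $n$th fundamental module of $\mathfrak{sp}_{2m}$.
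\end{thm}

\begin{proof}
Take $\Gamma=\Or_n$. The commutant is $\cT(\cF)\oplus\cT(\cF\otimes\det)$. Let $M$ be the submodule generated over the affinization of $\mathfrak{osp}(r|2m)$ by $1$ in the first summand, or by $D$ in the second. Since $D^2=\delta$, the module $P^\circ M_0$ contains $1$ in either case.

The modes of the currents $\chi_{aj}=\bra x_a,\psi^j\ket$ preserve $M_0$ and commute with $P^\circ$. In $\cF\otimes P^\circ$, each component of $\psi^j$ is an $\cO(X^\circ)$-linear combination of the $\chi_{aj}$. So the modes of the $\psi^j$ preserve $P^\circ M_0$, and $P^\circ M_0=\cF\otimes P^\circ$. By Lemma \ref{criterion}, $M$ is the whole summand.

The character $\det$ does not occur in tensors of order less than $n$. So the second summand vanishes in weights below $n/2$, and the positive modes of the currents kill $\Lambda$. By the Poincar\'e--Birkhoff--Witt theorem, the two summands are spanned by products of negative modes applied to $1$ and to $\Lambda$. This proves strong generation. The set is minimal because the commutant has no elements of weight $\frac12$, and $\Lambda$ is the lowest weight space of the second summand. When $r=0$, $D$ is a highest-weight vector of weight $\epsilon_1+\dots+\epsilon_n$, which identifies $\Lambda$.
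\end{proof}

Thus only the traceless part of $\bigwedge^n\C^{2m}$ gives generators, although all of it gives classical invariants. This accounts for the failure of \eqref{first} to be surjective in this range.

\section{Representations with a free closed orbit}

In this section $G$ is reductive, and $V\neq 0$ is a $G$-module having a closed orbit with trivial stabilizer. Put $\cC=\cS(V)^{G_\infty}$. For a simple group, taken modulo the kernel of the action, the hypothesis holds for all but finitely many $V$ with $V^G=0$; see Section 7 of \cite{PV}.

\begin{thm}\label{free}
The vertex algebra $\cC$ is finitely generated, and $\Com(\cC,\cS(V))=\Theta$. In particular, if $G$ is connected, $\Theta$ and $\cS(V)^{\gg[t]}$ form a Howe pair in $\cS(V)$.
\end{thm}

By Luna's slice theorem \cite{Lu}, $V\to V/\!\!/G$ is a principal bundle over a nonempty open cone. So there is a homogeneous $f\in\cO(V)^G$, of degree $r>0$, such that $V_f=\{f\neq0\}$ is a principal $G$-bundle over an affine base. We identify $\cO(V_\infty)$ with the subalgebra generated by the $\gamma$'s, so that $\cO(V)^G\subset\cC$. We use two filtrations of $\cS(V)$. The {\it order} of a monomial is its number of $\beta$-factors, and its {\it length} is its total number of factors. We also use the {\it twisted weight}, in which $\gamma$ has weight $0$ and $\beta$ has weight $1$.

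\begin{lemma}\label{quantize}
Let $\sigma$ be a homogeneous invariant vector field on $V$. For large $s$, the function $f^s\sigma$ on $T^*V$ is the symbol of an element of $\cC$, for both filtrations.
\end{lemma}

\begin{proof}
Write $f^s\sigma=\sum_ig_i\partial_{x_i}$, and let $u=\sum_i\beta^{x_i}(-1)g_i$. This element is $G$-invariant and has twisted weight one, so $t^2\gg[t]$ kills it. Moreover,
$$\theta^\xi(1)u=c(\xi):=\sum_i\partial_{\xi x_i}g_i.$$
The map $c:\gg\to\cO(V)$ is equivariant, and its values are divisible by $f^{s-1}$.

Identify a $1$-form $\sum h_i\,dx_i'$ with $\sum h_i\,\partial\gamma^{x_i'}$. Then $\theta^\xi(1)$ acts on $1$-forms by contraction with the vector field $\xi_V$ through which $\xi$ acts on $\cO(V)$. Since $V_f$ is an affine principal bundle and $G$ is reductive, there is an invariant $\gg$-valued $1$-form $\omega$ on $V_f$ with $\omega(\xi_V)=\xi$. For large $s$, the invariant form $\alpha=c(\omega)$ is polynomial, and $u-\alpha\in\cC$. We may replace $\alpha$ by its homogeneous component of length two less than that of $u$. Then $u-\alpha$ has the required symbols.
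\end{proof}

Choose finitely many homogeneous generators of the algebra $\cO(V)^G$, and of the $\cO(V)^G$-module of invariant vector fields. Apply Lemma \ref{quantize} to the latter. This gives a finite set $\Sigma\subset\cC$. Since $T^*V_f/G$ is a vector bundle over $V_f/G$, the symbols of $\Sigma$, together with $f^{-1}$, generate $\cO(T^*V_f)^G$.

\begin{proof}[Proof of Theorem \ref{free}]
Fix a Hermitian form on $V$ invariant under a maximal compact subgroup. The conjugate $\bar f\in\cO(V^*)^G$ has the same properties as $f$. Exchanging the roles of $\beta$ and $\gamma$, we obtain a second finite set $\bar\Sigma\subset\cC$. Let $\cC'$ be the vertex subalgebra generated by $\Sigma\cup\bar\Sigma$.

Let $v\in\cC$. Its symbol for the order filtration is $G_\infty$-invariant. By Lemma \ref{descent}(1), some power of $f$ times this symbol is a polynomial in the symbols of $\Sigma$ and their derivatives. By induction on the order, $f(-1)^sv\in\cC'$ for large $s$. The same holds for $\bar f$.

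That this forces $\cC'=\cC$ is an instance of the faithfulness principle of \cite{ADS}; we give the argument in the form needed here. The operators $f_k=f(k-1)$ commute, and $f_k$ lowers twisted weight by $k$. We have
$$(f^s)(j)=\sum_{k_1+\dots+k_s=j+1}f_{k_1}\cdots f_{k_s}.$$
Suppose that $v$ has twisted weight at most $w$, and that $j\geq-1$. In a term that does not kill $v$, the positive $k_i$ sum to at most $w$, so the negative ones sum to at least $-w$. Such a term gives $f_0^{s'}v'$, where $s'\geq s-2w$ and $v'$ belongs to a finite subset of $\cC$ independent of $s$ and $j$. Hence, for large $s$, $(f^s)(j)v\in\cC'$ for all $j\geq-1$. Likewise $(\bar f^s)(j)v\in\cC'$ for all $j\geq-1$.

By Wick's theorem, $f^s\circ_{sr-1}\bar f^s$ is the vacuum times $\pm f^s(\partial)\bar f^s$, which is a nonzero constant. Now apply \eqref{iter} to $v$, with $a=f^s$, $b=\bar f^s$, $p=sr-1$ and $q=-1$. The left side is a nonzero multiple of $v$, and every term on the right lies in $\cC'$. Thus $\cC=\cC'$.

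It remains to compute the double commutant, which clearly contains $\Theta$. Let $v\in\Com(\cC,\cS(V))$, and let $\sigma$ be its symbol for the length filtration. It is a function on the jet scheme $(T^*V)_j$ for some $j$. Let $u\in\Sigma$, and let $H_u$ be the Hamiltonian vector field of its symbol. The leading term of the equation $u\circ_kv=0$ says that $\sigma$ is killed by the vector field whose value at a jet $z(t)$ is $t^kH_u(z(t))$.

On $T^*V_f$, the differentials of the symbols of $\Sigma$ span the conormal spaces to the orbits. So the $H_u$ span the kernel of $d\mu$, where $\mu:T^*V_f\to\gg^*$ is the moment map. Consequently the vector fields $t^kH_u$ span the kernel of $d\mu_j$ on $(T^*V_f)_j$.

On each cotangent space, $\mu$ is linear and surjective. Hence $\mu_j$ has a section, and its fibres are affine bundles over the irreducible variety $(V_f)_j$. It follows that $\sigma=p\circ\mu_j$ for a homogeneous polynomial $p$. The corresponding normally ordered polynomial in the $\theta^\xi$ lies in $\Theta$ and has symbol $\sigma$. Subtracting it from $v$ lowers the length, and induction gives $v\in\Theta$.
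\end{proof}

Theorem \ref{free} does not give strong generators. The step that is missing is Lemma \ref{ward}, which needs currents of weight one in the commutant, and a general $V$ provides too few of them.

\end{document}
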